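\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\operatorname{Var}_H}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\medskip\noindent\textit{Step #1. #2}\enspace}

\title{A short proof of well-posedness for reflected stochastic partial differential equations with fully local monotone coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Li and Zhang proved that a stochastic partial differential equation with fully local monotone coefficients, reflected at the boundary of the unit ball of a Hilbert space, has a unique solution. We give a shorter and more elementary proof under the same hypotheses. We penalize by the power $|u|^{2n}u$, derive the estimates from one supermartingale inequality, and pass to the limit path by path with Minty's argument and Helly's theorem. The proof also shows that the reflection term is radial and that its total variation has Gaussian tails.

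\medskip
\noindent\textbf{Keywords:} reflected stochastic partial differential equations, fully local monotonicity, penalization, Minty's argument.

\noindent\textbf{MSC 2020:} 60H15; 60J55; 35R60.
\end{abstract}

\section{Introduction}

We work in a Gelfand triple
\[
V\subseteq H\subseteq V^*,
\]
where $H$ is a separable Hilbert space and $V$ is a reflexive Banach space with a continuous and dense embedding into $H$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm of $H$, and $\langle\cdot,\cdot\rangle$ for the duality between $V^*$ and $V$. The noise is a cylindrical Wiener process $W$ on a separable Hilbert space $U$, carried by a probability space $(\Omega,\mathcal F,\P)$ with a normal filtration. The Hilbert--Schmidt operators from $U$ to $H$ form the space $L_2=L_2(U,H)$.

Fix $T>0$, measurable maps $A:[0,T]\times V\to V^*$ and $B:[0,T]\times V\to L_2$, and a point $x$ of the closed unit ball $\overline D$ of $H$. The reflected equation is
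\begin{equation}\label{SEE}
\left\{
\begin{aligned}
dX(t)&=A(t,X(t))\,dt+B(t,X(t))\,dW(t)+dL(t),\quad t\in(0,T],\\
X(0)&=x.
\end{aligned}
\right.
\end{equation}
We use the notion of solution of \cite{LLZ}. The exponent $\alpha>1$ is that of the hypotheses in Section 2.

\begin{defn}\label{def:sol}
A \emph{solution} of \eqref{SEE} is a pair $(X,L)$ with the following properties.
\begin{itemize}
\item[(i)] $X$ is a continuous adapted $\overline D$-valued process. Almost all its paths lie in $L^\alpha(0,T;V)$, and it has a progressively measurable $V$-valued $dt\otimes\P$-version.
\item[(ii)] $L$ is a progressively measurable $H$-valued process with $L(0)=0$, and its total variation in $H$ satisfies $\E[\var(L)([0,T])^2]<\infty$.
\item[(iii)] For each $t\in[0,T]$, almost surely in $V^*$,
\[
X(t)=x+\int_0^tA(s,X(s))\,ds+\int_0^tB(s,X(s))\,dW(s)+L(t).
\]
\item[(iv)] For each $\phi\in C([0,T];\overline D)$, almost surely, $\int_0^T(\phi(t)-X(t),L(dt))\ge0$, the integral being a Riemann--Stieltjes integral.
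\end{itemize}
\end{defn}

Reflected SPDEs with a pointwise constraint go back to Nualart and Pardoux \cite{NP92}; multiplicative noise was treated in \cite{DP93,XZ09}. Constraints given by a convex set with interior points in a Hilbert space were studied by R\u{a}\c{s}canu \cite{Ra96} and by Barbu, Da Prato and Tubaro \cite{BDT11,BDT12}. Brze\'zniak and Zhang \cite{BZ23} solved the problem in the ball for a class of equations with multiplicative noise that contains the 2D Navier--Stokes system.

For equations without reflection, the variational method rests on Minty's monotonicity argument \cite{M62} and on the work of Pardoux \cite{P75} and Krylov and Rozovskii \cite{KR79}. Liu and R\"ockner \cite{LR10} extended it to locally monotone coefficients, and R\"ockner, Shang and Zhang \cite{RSZ24} to fully local monotone ones. Li, Li and Zhang \cite[Theorem 4.1]{LLZ} then proved that \eqref{SEE} is well posed in this last framework. Theirs is the only proof known to us. It penalizes by $n(u-\pi(u))$, where $\pi$ is the projection onto $\overline D$, and establishes a series of moment estimates. It identifies the drift through pseudo-monotonicity results from \cite{RSZ24}. It obtains the reflection term through weak convergence in $L^1(\Omega;C([0,T];V^*))$, Mazur's lemma, lower semicontinuity of the variation and a density argument.

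The purpose of this paper is to give a simpler proof of the same theorem. Like \cite{LLZ}, we take as known the solvability of the equation \emph{without} reflection and It\^o's formula for the squared norm. The simplification has three sources.
\begin{enumerate}
\item We penalize by $|u|^{2n}u$. The drift of $|X_n|^{2n}$ is then at most $Cn^3$, and taking $n$-th roots confines the approximations $X_n$ to the ball in the limit. This computation, the energy bound, the Cauchy property and uniqueness all use the same maximal inequality. We need no moments of $X_n$, no Burkholder inequality and no Gronwall lemma.
\item We pass to the limit for each fixed $\omega$. Minty's argument then applies as it stands: for a perturbation of size $\eps$, the defect of monotonicity is $O(\eps^2)$. Pseudo-monotonicity is not needed.
\item Both the penalty and the reflection have the form $-X\,dk$ with a \emph{scalar} increasing process $k$. So Helly's theorem produces $L$, and the variational inequality (iv) becomes the Cauchy--Schwarz inequality.
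\end{enumerate}

Several ingredients are borrowed. The plan of penalizing and proving a Cauchy property with an exponential weight is that of \cite{BZ23,LLZ}. The iterated limit in Step 3 below is a pathwise version of an argument in \cite{LLZ}. Lemma \ref{lem:max} is a form of Lenglart's inequality \cite{Le77}, and its use in place of moment estimates follows Krylov's treatment of monotone SDEs \cite{Kr90}. Approximating a constraint by high powers is familiar from nonlinear diffusion, see \cite{AEW96}. Helly's theorem and the description of the reflection by a normal vector and a scalar measure are standard for the Skorokhod problem, see \cite{Ta79,Ce98}.

Section 2 lists the hypotheses and the two quoted results. Section 3 introduces the approximations and states their estimates, which are proved in the Appendix. Section 4 proves the theorem, and Section 5 illustrates it.

\medskip
\noindent\emph{Conventions.} We write $A(X)$ for $A(t,X(t))$, and likewise for $B$. Suprema without a range are over $t\in[0,T]$, and $\alpha'=\alpha/(\alpha-1)$. An inequality $d\xi\le d\zeta$ means that $\zeta-\xi$ is nondecreasing. Constants denoted by $C$ may vary but do not depend on the approximation indices $n,m$.

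\section{Framework}

The hypotheses are those of \cite{LLZ}. There are constants $\alpha>1$, $c,C_0>0$, $C,\beta,\gamma\ge0$ and measurable functions $\rho,\eta:V\to\R$ such that, for a.e.\ $t\in[0,T]$ and all $u,v,w\in V$, the following hold.
\begin{itemize}
\item[\textbf{(H1)}] (Hemicontinuity) The function $\lambda\mapsto\langle A(t,u+\lambda v),w\rangle$ is continuous on $\R$.
\item[\textbf{(H2)}] (Local monotonicity)
\begin{gather*}
2\langle A(t,u)-A(t,v),u-v\rangle+\|B(t,u)-B(t,v)\|_{L_2}^2\le[C_0+\rho(u)+\eta(v)]\,|u-v|^2,\\
|\rho(u)|+|\eta(u)|\le C(1+\|u\|_V^\alpha)(1+|u|^\gamma).
\end{gather*}
\item[\textbf{(H3)}] (Coercivity) $2\langle A(t,u),u\rangle+\|B(t,u)\|_{L_2}^2\le C_0(1+|u|^2)-c\|u\|_V^\alpha$.
\item[\textbf{(H4)}] (Growth) $\|A(t,u)\|_{V^*}^{\alpha'}\le C(1+\|u\|_V^\alpha)(1+|u|^\beta)$.
\item[\textbf{(H5)}] $\|B(t,u)-B(t,v)\|_{L_2}^2\le C_0|u-v|^2$ and $\|B(t,u)\|_{L_2}^2\le C_0(1+|u|^2)$.
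\end{itemize}
We extend $B(t,\cdot)$ to $H$ by continuity, which preserves (H5). The space $V$ is separable, because $H$ is dense in $V^*$. By reflexivity, $\|\cdot\|_V$, set to $+\infty$ off $V$, is lower semicontinuous on $H$. Hence, by Pettis' theorem, if $X$ is continuous and adapted in $H$, then $X1_{\{X\in V\}}$ is progressively measurable in $V$. This is the version that we insert in $A$, $\rho$ and $\eta$.

We quote two results. Neither involves reflection.

\begin{thm}[{\cite[Theorem 2.6]{RSZ24}}]\label{thm:RSZ}
Assume \textup{(H1)--(H5)} and that $V\subseteq H$ is compact. For each $x\in H$ there is a continuous adapted $H$-valued process $X$, with paths in $L^\alpha(0,T;V)$, such that almost surely $X(t)=x+\int_0^tA(X)\,ds+\int_0^tB(X)\,dW$ for all $t$.
\end{thm}

\begin{thm}[\cite{KR79}; see {\cite[Theorem 2.1]{GS17}} for this local form]\label{thm:Ito}
Let $Y$ be a continuous adapted $H$-valued process with paths in $L^\alpha(0,T;V)$. Suppose that $dY=f\,dt+g\,dW$ in $V^*$, where $f$ and $g$ are progressively measurable with paths in $L^{\alpha'}(0,T;V^*)$ and $L^2(0,T;L_2)$. Then
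\[
d|Y|^2=\big[2\langle f,Y\rangle+\|g\|_{L_2}^2\big]dt+2(Y,g\,dW).
\]
\end{thm}

\section{The approximated problem and its estimates}

One notion will cover both the approximations and the solutions of \eqref{SEE}.

\begin{defn}
A \emph{damped solution} is a pair $(X,k)$ of continuous adapted processes such that $X$ is $H$-valued with paths in $L^\alpha(0,T;V)$, $k$ is real and nondecreasing with $k(0)=0$, and almost surely
\begin{equation}\label{damped}
X(t)=x+\int_0^tA(X)\,ds+\int_0^tB(X)\,dW-\int_0^tX\,dk,\qquad t\in[0,T].
\end{equation}
\end{defn}

For continuous adapted $H$-valued processes $X,X'$, define the local martingales
\[
N_X(t)=2\int_0^t(X,B(X)\,dW),\qquad N_{X,X'}(t)=2\int_0^t\big(X-X',[B(X)-B(X')]\,dW\big).
\]

\begin{lem}\label{lem:ito}
Let $(X,k)$ and $(X',k')$ be damped solutions and $Z=X-X'$. Then
\begin{align}
d|X|^2&=\big[2\langle A(X),X\rangle+\|B(X)\|_{L_2}^2\big]dt+dN_X-2|X|^2dk,\label{ito1}\\
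d|Z|^2&\le\big[2\langle A(X)-A(X'),Z\rangle+\|B(X)-B(X')\|_{L_2}^2\big]dt+dN_{X,X'}+d\Gamma,\label{ito2}
\end{align}
where
\[
\Gamma(t)=\int_0^t(|X'|^2-|X|^2)^+dk+\int_0^t(|X|^2-|X'|^2)^+dk'.
\]
\end{lem}

\begin{lem}\label{lem:max}
Let $N$ be a continuous local martingale with $N(0)=0$, let $\xi\ge0$ be a continuous process, and let $\Theta$ be a random variable. If $\xi(t)\le\Theta+N(t)$ for all $t\in[0,T]$, then
\[
\P(\sup\xi>\delta)\le\frac{\eps}{\delta}+\P(\Theta>\eps)\qquad\text{for all }\delta,\eps>0.
\]
\end{lem}

From now on we assume (H1)--(H5) and that $V\subseteq H$ is compact. For $n\ge2$, consider the penalized equation
\begin{equation}\label{pen}
dX_n=\big[A(X_n)-|X_n|^{2n}X_n\big]dt+B(X_n)\,dW,\qquad X_n(0)=x.
\end{equation}
The map $u\mapsto|u|^{2n}u$ is continuous on $H$. It is monotone, being the gradient of the convex function $|u|^{2n+2}/(2n+2)$, and it vanishes at $0$. Subtracting it from $A$ therefore preserves (H1)--(H3). It preserves (H4) with a larger constant and with $\beta$ replaced by $\max\{\beta,(2n+1)\alpha'\}$. So Theorem \ref{thm:RSZ} provides a solution $X_n$. This is our only use of the compactness of the embedding. Put
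\[
k_n(t)=\int_0^t|X_n|^{2n}ds,\qquad S_n=1\vee\sup|X_n|^2,\qquad Q_n=2k_n(T)+c\int_0^T\|X_n\|_V^\alpha\,dt.
\]
Then $(X_n,k_n)$ is a damped solution.

\begin{lem}\label{lem:est}
We have $S_n\to1$ in probability, and the sequence $(Q_n)$ is bounded in probability. Moreover, almost surely,
\begin{gather}
\int_0^T(1-|X_n|^2)^+dk_n\le T/n,\label{inside}\\
Q_n\le1+2T/n+C_0T(1+S_n)+N_{X_n}(T).\label{energy}
\end{gather}
\end{lem}

\section{Existence and uniqueness for the reflected problem}

We now prove the theorem of Li, Li and Zhang.

\begin{thm}\label{main}
Assume \textup{(H1)--(H5)} and that $V\subseteq H$ is compact. For every $x\in\overline D$, equation \eqref{SEE} has a unique solution $(X,L)$ in the sense of Definition \ref{def:sol}, and
\begin{equation}\label{moment}
\E\Big[\sup|X|^2+\int_0^T\|X\|_V^\alpha\,dt\Big]<\infty.
\end{equation}
\end{thm}

\noindent\textit{Proof of existence.}

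\step{1}{Convergence of $X_n$.}
Let $(X,k)$ and $(X',k')$ be any two damped solutions, and put
\[
\Phi(t)=\int_0^t\big[C_0+|\rho(X)|+|\eta(X')|\big]ds,
\]
which is finite by (H2). By \eqref{ito2}, (H2) and the product rule,
\[
e^{-\Phi(t)}|X(t)-X'(t)|^2\le\Gamma(T)+\int_0^te^{-\Phi}\,dN_{X,X'}.
\]
Lemma \ref{lem:max} gives, for all $\delta,\eps>0$,
\begin{equation}\label{compare}
\P\big(e^{-\Phi(T)}\sup|X-X'|^2>\delta\big)\le\frac\eps\delta+\P(\Gamma(T)>\eps).
\end{equation}

Apply this to $(X_n,k_n)$ and $(X_m,k_m)$, and write $\Gamma_{n,m}$, $\Phi_{n,m}$ for the resulting $\Gamma(T)$, $\Phi(T)$. Since $(|X_m|^2-|X_n|^2)^+\le(S_m-1)+(1-|X_n|^2)^+$, estimate \eqref{inside} yields
\begin{equation}\label{Gamma}
\Gamma_{n,m}\le(S_m-1)Q_n+(S_n-1)Q_m+T/n+T/m.
\end{equation}
By (H2) we also have $\Phi_{n,m}\le C(S_nS_m)^{\gamma/2}(1+Q_n+Q_m)$. Lemma \ref{lem:est} shows that $\Gamma_{n,m}\to0$ in probability as $n,m\to\infty$, and that the $\Phi_{n,m}$ are bounded in probability. So \eqref{compare} implies $\sup|X_n-X_m|\to0$ in probability.

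Thus $X_n$ converges in probability in $C([0,T];H)$ to a continuous adapted process, which we call $X$ from now on. It takes values in $\overline D$, because $S_n\to1$.

\step{2}{Reduction to a single path.}
Let $M_n=\int_0^\cdot B(X_n)\,dW$ and $M=\int_0^\cdot B(X)\,dW$. Stochastic integrals converge uniformly in probability when their integrands converge in $L^2(0,T)$ in probability. By Step 1 and (H5), we therefore have, in probability,
\begin{equation}\label{conv}
\begin{gathered}
X_n\to X\ \text{ and }\ M_n\to M\ \text{ in }C([0,T];H),\qquad N_{X_n}(T)\to N_X(T),\\
N_{X_n,X}(T)\to0,\qquad N_{X_n,X_m}(T)\xrightarrow[m\to\infty]{}N_{X_n,X}(T)\ \text{ for each }n.
\end{gathered}
\end{equation}
These are countably many statements, so they all hold almost surely along one diagonal subsequence. We restrict the indices to that subsequence.

Fix an $\omega$ for which \eqref{conv} holds, $\sup|X|\le1$, and \eqref{ito2}--\eqref{energy} hold for all the approximations. The argument is now deterministic until the last paragraph of Step 4. We have $S_n\to1$, so \eqref{energy} gives
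\[
\limsup_nQ_n\le\Xi:=1+2C_0T+N_X(T).
\]
In particular, $X_n$ is bounded in the reflexive space $L^\alpha(0,T;V)$. Hence $X$ belongs to this space and $X_n\rightharpoonup X$ in it. By (H4) and Helly's theorem, along a further subsequence, which may depend on $\omega$,
\[
A(X_n)\rightharpoonup a\ \text{ in }L^{\alpha'}(0,T;V^*),\qquad\int_0^T\langle A(X_n),X_n\rangle\,dt\to\ell\in\R,\qquad dk_n\to\mu,
\]
the last in the sense of weak convergence of finite measures on $[0,T]$. Weak lower semicontinuity of the norm gives
\begin{equation}\label{Xi}
2\mu([0,T])+c\int_0^T\|X\|_V^\alpha\,dt\le\Xi.
\end{equation}

\step{3}{The drift: $a=A(X)$.}
Integrating \eqref{ito2} over $[0,T]$ and using (H5), we get
\[
0\le2\int_0^T\langle A(X_n)-A(X_m),X_n-X_m\rangle\,dt+C_0T\sup|X_n-X_m|^2+N_{X_n,X_m}(T)+\Gamma_{n,m}.
\]
Let $m\to\infty$ and then $n\to\infty$. The last three terms tend to $0$ by \eqref{conv} and \eqref{Gamma}. The integral tends to $2\ell-2\int_0^T\langle a,X\rangle\,dt$. Therefore
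\begin{equation}\label{ell}
\ell\ge\int_0^T\langle a,X\rangle\,dt.
\end{equation}

Take $v\in L^\infty(0,T;V)$ and $\eps\in(0,1]$. The functions $X_n$ and $X-\eps v$ are bounded in $L^\alpha(0,T;V)\cap L^\infty(0,T;H)$, uniformly in $n$ and $\eps$. So by (H2) there is a number $K$, independent of $n$ and $\eps$, such that
\[
\int_0^T\langle A(X_n)-A(X-\eps v),X_n-X+\eps v\rangle\,dt\le K\|X_n-X+\eps v\|_{L^\infty(0,T;H)}^2.
\]
Letting $n\to\infty$ gives
\[
\ell-\int_0^T\langle a,X\rangle\,dt+\eps\int_0^T\langle a-A(X-\eps v),v\rangle\,dt\le K\eps^2\|v\|_{L^\infty(0,T;H)}^2.
\]
Use \eqref{ell}, divide by $\eps$ and let $\eps\to0$. By (H1), (H4) and dominated convergence, $\int_0^T\langle a-A(X),v\rangle\,dt\le0$. Since $v$ is arbitrary, $a=A(X)$.

\step{4}{The reflection term.}
Define the continuous $V^*$-valued function
\begin{equation}\label{L}
L(t)=X(t)-x-\int_0^tA(X)\,ds-M(t).
\end{equation}
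For $w\in V$, equation \eqref{damped} and Steps 2 and 3 show that $-\int_0^t(X_n,w)\,dk_n\to\langle L(t),w\rangle$ for every $t$. Since $X_n\to X$ uniformly and $dk_n\to\mu$, the same integrals converge to $-\int_{[0,t]}(X,w)\,d\mu$ whenever $\mu(\{t\})=0$ or $t=T$. Such times are dense, and both limits are right-continuous in $t$. Hence
\begin{equation}\label{Lmu}
L(t)=-\int_{[0,t]}X\,d\mu,\qquad t\in[0,T].
\end{equation}
By \eqref{inside},
\[
\int_{[0,T]}(1-|X|^2)\,d\mu=\lim_n\int_0^T(1-|X_n|^2)\,dk_n\le0,
\]
so $|X|=1$ $\mu$-a.e. As $L(0)=0$ and $L$ is continuous in $V^*$, it follows from \eqref{Lmu} that $\mu$ has no atoms. Thus $L$ is continuous in $H$, and $\var(L)([0,T])=\mu([0,T])$. For every $\phi\in C([0,T];\overline D)$,
\[
\int_0^T(\phi-X,dL)=\int_0^T\big[1-(\phi,X)\big]d\mu\ge0.
\]

We now let $\omega$ vary. Formula \eqref{L} does not involve the subsequence chosen for $\omega$, and it shows that $L$ is adapted. Being continuous, $L$ is progressively measurable. Since $|X|\le1$, (H5) gives $\langle N_X\rangle_T\le8C_0T$, so $\E\,\Xi^2<\infty$. Now \eqref{Xi} yields both \eqref{moment} and the moment condition in (ii). Hence $(X,L)$ is a solution.\qed

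\medskip
For uniqueness we check that every solution is a damped solution.

\begin{lem}\label{lem:radial}
Let $(X,L)$ be any solution of \eqref{SEE}. Then $L$ has a continuous modification. For this modification, $k(t)=\var(L)([0,t])$ satisfies, almost surely, $dL=-X\,dk$ and $|X|=1$ $dk$-a.e.
\end{lem}

\begin{proof}
By (iii), almost surely $L$ agrees with the $V^*$-continuous right-hand side of \eqref{L} at rational times and at $T$. A function of bounded variation has one-sided limits in $H$, and here they must equal that right-hand side. The latter is therefore an $H$-continuous modification of $L$ of bounded variation, with the same Riemann--Stieltjes integrals. We replace $L$ by it, so that $k$ is continuous and adapted.

Since $C([0,T];\overline D)$ is separable, almost surely (iv) holds for all $\phi$ at once. Fix such a path and write $dL=h\,dk$ with $|h|=1$ $dk$-a.e. Approximate $-h$ in $L^1(dk;H)$ by continuous functions and project these onto $\overline D$. In the limit, (iv) gives
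\[
0\le\int_0^T(-h-X,h)\,dk=-\int_0^T\big[1+(X,h)\big]dk\le-\frac12\int_0^T|X+h|^2dk,
\]
where the last step uses $|X|\le1=|h|$. Hence $h=-X$ $dk$-a.e.
\end{proof}

\noindent\textit{Proof of uniqueness.}
By Lemma \ref{lem:radial}, two solutions $(X,L)$ and $(X',L')$ give damped solutions $(X,k)$ and $(X',k')$. We have $|X'|\le1=|X|$ $dk$-a.e.\ and $|X|\le1=|X'|$ $dk'$-a.e., so $\Gamma=0$. Letting $\eps\to0$ in \eqref{compare} shows that $X$ and $X'$ are indistinguishable. By (iii), $L(t)=L'(t)$ almost surely for every $t$. This completes the proof of Theorem \ref{main}.\qed

\medskip
The proof gives a little more. The statement about the support of $dk$ below is also in \cite[Section 4]{LLZ}.

\begin{prop}\label{prop:extra}
The solution satisfies $dL=-X\,dk$, where $k(t)=\var(L)([0,t])$ and $dk$ is supported on $\{t:|X(t)|=1\}$. For every $\lambda>0$,
\[
\E\exp\Big(2\lambda k(T)+c\lambda\int_0^T\|X\|_V^\alpha\,dt\Big)\le\exp\big((1+2C_0T)\lambda+4C_0T\lambda^2\big).
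\]
\end{prop}

\begin{proof}
The first assertion is Lemma \ref{lem:radial}. The second follows from \eqref{Xi}, because $\langle N_X\rangle_T\le8C_0T$ and $\exp(\lambda N_X-\frac{\lambda^2}2\langle N_X\rangle)$ is a supermartingale.
\end{proof}

\section{Applications}

Since the hypotheses are unchanged, Theorem \ref{main} has the same range of application as in \cite[Section 5]{LLZ}; see also the examples in \cite{RSZ24}. We show what Proposition \ref{prop:extra} says in one case.

\begin{exa}[Reflected $p$-Laplace equation]
Let $\mathcal O\subset\R^d$ be a bounded domain and $p\ge2$. Take $H=L^2(\mathcal O)$ and $V=W_0^{1,p}(\mathcal O)$ with $\|u\|_V=\|\nabla u\|_{L^p}$, so that the embedding is compact. The operator $A(u)=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ is hemicontinuous, $-A$ is monotone, and
\[
\langle A(u),u\rangle=-\|u\|_V^p,\qquad\|A(u)\|_{V^*}\le\|u\|_V^{p-1}.
\]
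For any $B$ satisfying (H5), conditions (H1)--(H4) thus hold with $\alpha=p$ and $\rho=\eta=0$. The reflected equation takes the form
\[
du=\operatorname{div}(|\nabla u|^{p-2}\nabla u)\,dt+B(t,u)\,dW-u\,dk,
\]
where $k$ increases only when $\|u\|_{L^2}=1$. Both $k(T)$ and $\int_0^T\|\nabla u\|_{L^p}^p\,dt$ have Gaussian tails.
\end{exa}

\section*{Appendix}

Here we prove the three lemmas of Section 3.

\begin{proof}[Proof of Lemma \ref{lem:ito}]
Apply the scalar product rule to $e^k(X,w)$ for $w\in V$. The $dk$ terms cancel, so $Y=e^kX$ satisfies $dY=e^kA(X)\,dt+e^kB(X)\,dW$. The same holds for $Y'=e^{k'}X'$. By (H4) and (H5), Theorem \ref{thm:Ito} applies to $Y\pm Y'$, and polarization gives $d(Y,Y')$. Since $(X,X')=e^{-k-k'}(Y,Y')$, we obtain
\begin{align*}
d(X,X')={}&\big[\langle A(X),X'\rangle+\langle A(X'),X\rangle+(B(X),B(X'))_{L_2}\big]dt\\
&+(X',B(X)\,dW)+(X,B(X')\,dW)-(X,X')(dk+dk').
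\end{align*}
Taking the two pairs equal gives \eqref{ito1}. Expanding $|Z|^2=|X|^2-2(X,X')+|X'|^2$ gives \eqref{ito2} as an equality, with $-2(Z,X)\,dk+2(Z,X')\,dk'$ in place of $d\Gamma$. It remains to note that
\[
-2(Z,X)=|X'|^2-|X|^2-|Z|^2,\qquad2(Z,X')=|X|^2-|X'|^2-|Z|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:max}]
Let $\tau=T\wedge\inf\{t:N(t)<-\eps\}$. The local martingale $\eps+N(\cdot\wedge\tau)$ is nonnegative, hence a supermartingale. So it exceeds $\delta$ with probability at most $\eps/\delta$. On $\{\Theta\le\eps\}$ we have $N\ge-\eps$ on $[0,T]$, so $\tau=T$ and this supermartingale dominates $\xi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:est}]
Write $R=|X_n|^2$ and $N=N_{X_n}$, so that $dk_n=R^n\,dt$. By \eqref{ito1}, (H3) and (H5),
\begin{equation}\tag{A.1}\label{dR}
dR\le\big[C_0(1+R)-c\|X_n\|_V^\alpha-2R^{n+1}\big]dt+dN,\qquad d\langle N\rangle\le4C_0R(1+R)\,dt.
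\end{equation}
By the scalar It\^o formula and $R^{n-1}\le1+R^n$, the drift of the power $R^n$ is at most
\begin{align*}
C_0n(2n-1)R^{n-1}(1+R)-2nR^{2n}&\le2C_0n^2(1+2R^n)-2nR^{2n}\\
&=2C_0n^2+2C_0^2n^3-2n(R^n-C_0n)^2.
\end{align*}
As $R(0)\le1$, the process $R^n$ is bounded above by $Cn^3$ plus a continuous local martingale starting at $0$. Lemma \ref{lem:max} with $\Theta=\eps=Cn^3$ and $\delta=r^n$ gives
\[
\P(S_n>r)\le Cn^3r^{-n},\qquad r>1.
\]
Hence $S_n\to1$ in probability.

Estimate \eqref{inside} holds because $r^n(1-r)\le1/n$ for $0\le r\le1$. It implies $k_n(t)\le\int_0^tR^{n+1}ds+T/n$. Integrating \eqref{dR}, we therefore get
\[
2k_n(t)+c\int_0^t\|X_n\|_V^\alpha\,ds\le\Theta_n+N(t),\qquad\Theta_n:=1+2T/n+C_0T(1+S_n).
\]
At $t=T$ this is \eqref{energy}. Lemma \ref{lem:max} gives $\P(Q_n>\delta)\le\delta^{-1/2}+\P(\Theta_n>\delta^{1/2})$. The sequence $(\Theta_n)$ is bounded in probability, and so is $(Q_n)$.
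\end{proof}

\end{document}
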